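\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,bbm}
\usepackage[margin=1in]{geometry}

\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\md}{\mathbb{D}}
\newcommand{\dd}{{\rm d}}
\newcommand{\1}{\mathbbm{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Exact laws of the iterated logarithm\\ for discounted convergent perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the perpetuity $\sum_{k\geq 0}b^{\xi_1+\ldots+\xi_k}\eta_{k+1}$ generated by independent identically distributed pairs $(\xi_k,\eta_k)$ with $\me\xi_1\in(0,\infty)$. We find a necessary and sufficient condition under which it obeys, after some deterministic centering, the law of the iterated logarithm as $b\to1-$. When $\me\eta_1\neq0$, the condition involves a moment of $\xi_1$ of order $4/3$ with an iterated logarithm correction, and it allows both $\xi_1$ and $\eta_1$ to have infinite variance. With no further moment assumptions, we prove a functional law of the iterated logarithm, an integral test for upper and lower functions and a Darling--Erd\H{o}s theorem.
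\end{abstract}

\noindent Key words: cluster set; integral test; law of the iterated logarithm; perpetuity; strong approximation

\noindent 2020 Mathematics Subject Classification: Primary: 60F15, 60F17; Secondary: 60G50, 60G70

\section{Introduction}

Let $(\xi,\eta)$ be a random vector whose components may depend on each other in any way. Take independent copies $(\xi_k,\eta_k)$, $k\geq1$, of this vector, and put $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$. We assume throughout that
$$\mu:=\me\xi\in(0,\infty)\quad\text{and}\quad\me\log^+|\eta|<\infty.$$
The {\it discounted convergent perpetuity} $\sum_{k\geq0}b^{S_k}\eta_{k+1}$ then converges absolutely almost surely (a.s.) for all $b\in(0,1)$; see \cite{GM} for the general convergence criterion. In actuarial terms, it is the present value of the payments $\eta_k$ under the yearly discount factors $b^{\xi_k}$. We study the limit $b\to1-$, in which discounting disappears. It is convenient to write $b=e^{-1/t}$ and
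$$Z(t):=\sum_{k\geq0}e^{-S_k/t}\eta_{k+1},\qquad \ell(t):=\log\log\max(t,e^e),\qquad h(t):=(t\,\ell(t))^{1/2}.$$

Iksanov, Nikitin and Samoilenko \cite{INS} showed that $Z(t)/t\to\mu^{-1}\me\eta$ a.s.\ as $t\to\infty$ if $\me|\eta|<\infty$. Their Theorem 1.5 is a law of the iterated logarithm (LIL): if $\me\eta=0$ and $\me\eta^2\in(0,\infty)$, then
\begin{equation}\label{eq:ins}
\limsup_{t\to\infty}Z(t)/h(t)=(\mu^{-1}\me\eta^2)^{1/2}\quad\text{a.s.}
\end{equation}
This excludes positive payments, and it gives only the leading term of the upper envelope of $Z$. We determine all distributions of $(\xi,\eta)$ for which an LIL with the normalization $h$ holds, and then find the exact envelope whenever the limit constant is positive.

When $\me|\eta|<\infty$, put $c:=\mu^{-1}\me\eta$ and $\zeta:=\eta-c\xi$, so that $\me\zeta=0$. We say that {\it condition} (M) holds if $\me|\eta|<\infty$ and
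\begin{itemize}
\item[(M1)] $\sigma^2:=\me\zeta^2<\infty$;
\item[(M2)] either $c=0$ or $\me\big[|\xi|^{4/3}\ell(|\xi|)^{-1/3}\big]<\infty$.
\end{itemize}
For $\me\eta=0$, this is just $\me\eta^2<\infty$.

Our first result is a functional LIL. Let $\mathcal A$ be the space of analytic functions on $\mathbb C_+:=\{{\rm Re}\,z>0\}$ with the topology of locally uniform convergence. For $z\in\mathbb C_+$ we write $Z(t/z):=\sum_{k\geq0}e^{-zS_k/t}\eta_{k+1}$.

\begin{thm}\label{thm:flil}
Assume {\rm (M)}. With probability one, the functions $z\mapsto(Z(t/z)-ct/z)/h(t)$ are relatively compact in $\mathcal A$ as $t\to\infty$, and their set of limit points is
$$\Big\{z\mapsto\Big(\frac{2\sigma^2}{\mu}\Big)^{1/2}\int_0^\infty e^{-zx}g(x)\dd x:\ g\ \text{real},\ \int_0^\infty g^2(x)\dd x\leq1\Big\}.$$
In particular, the set of limit points of $(Z(t)-ct)/h(t)$ is $[-\sigma\mu^{-1/2},\sigma\mu^{-1/2}]$ {\rm a.s.}
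\end{thm}

Condition (M) cannot be weakened, even if one allows another centering and looks only along a geometric sequence.

\begin{thm}\label{thm:conv}
Assume that {\rm (M)} fails. Then, for every deterministic real function $a$,
$$\limsup_{j\to\infty}\frac{|Z(2^j)-a(2^j)|}{h(2^j)}=\infty\quad\text{{\rm a.s.}}$$
\end{thm}

\begin{rem}
For $\eta=1$, condition (M) is equivalent to $\me\xi^2<\infty$. If $\eta-\xi$ is standard normal, (M) is equivalent to $\me[|\xi|^{4/3}\ell(|\xi|)^{-1/3}]<\infty$, so that $\xi$ and $\eta$ may both have infinite variance. The exponent $4/3$ comes from the quadratic term in the expansion of $e^{-\xi_k/t}$. Its contribution to $Z(t)$ is of the order $ct^{-1}\sum_{k\leq t}\xi_k^2$, which has to be compared with $h(t)$.
\end{rem}

We turn to the exact envelope. Let $\sigma>0$, and put
$$\sigma^2(t):=\me\min(\zeta^2,t),\qquad\mu(t):=\me\max(-t,\min(\xi,t)).$$
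Fix $t_0\geq1$ such that $\mu(t)>0$ for all $t\geq t_0$. For these $t$, define
$$v(t):=\frac{t\sigma^2(t)}{2\mu(t)},\qquad\bar Z(t):=\frac{Z(t)-ct}{v(t)^{1/2}}.$$
The function $v$ is continuous, and $v(t)\sim\sigma^2t/(2\mu)$. Below, `i.o.' means `for an unbounded set of values of the argument'.

\begin{thm}\label{thm:test}
Assume {\rm (M)} and $\sigma>0$. For every nondecreasing $\psi:[1,\infty)\to(0,\infty)$,
$$\mmp\{\bar Z(t)>\psi(t)\ \text{{\rm i.o.}}\}=\begin{cases}0,&\text{if }I(\psi)<\infty,\\1,&\text{if }I(\psi)=\infty,\end{cases}\qquad\text{where}\quad I(\psi):=\int_1^\infty e^{-\psi^2(t)/2}\frac{\dd t}{t}.$$
The assertion remains true if $v(t)$ is multiplied by a deterministic factor $1+O(1/\ell(t))$.
\end{thm}

Replacing $\eta$ with $-\eta$ gives the same test for $-\bar Z$. With $\log_p$ denoting the $p$-fold iterate of $\log$, the choice $\psi^2=2\log_2+\ldots+2\log_{p-1}+(2+\varepsilon)\log_p$, $\varepsilon\geq0$, leads to the following refinement of \eqref{eq:ins}.

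\begin{cor}\label{cor:exp}
Assume {\rm (M)} and $\sigma>0$. For every integer $p\geq3$,
$$\limsup_{t\to\infty}\frac{\bar Z^2(t)-2\sum_{i=2}^{p-1}\log_it}{\log_pt}=2\quad\text{{\rm a.s.}}$$
\end{cor}

\begin{rem}
By the last sentence of Theorem \ref{thm:test}, one may use $\sigma^2t/(2\mu)$ in place of $v(t)$ if $\me[\zeta^2\ell(|\zeta|)+|\xi|\ell(|\xi|)]<\infty$. In general, both truncations are needed. Let $X\geq0$ satisfy $\me(X-t)^+=\ell(t)^{-1/2}$ for large $t$, and put $Z^\circ(t):=Z(t)(\sigma^2t/(2\mu))^{-1/2}$. If $\xi=1$ and $\eta$ is symmetric with $\eta^2=X$, Corollary \ref{cor:exp} shows that $(Z^\circ)^2<2\ell$ eventually, although $I((2\ell)^{1/2})=\infty$. If $\xi=X$ and $\eta$ is centered and bounded, it shows that $(Z^\circ)^2>2\ell+3\log\ell$ i.o., although the corresponding integral converges.
\end{rem}

The approximation behind Theorem \ref{thm:test} also identifies the limit distribution of the running maximum.

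\begin{thm}\label{thm:de}
Assume {\rm (M)} and $\sigma>0$. For every $x\in\mr$,
$$\lim_{t\to\infty}\mmp\Big\{(2\ell(t))^{1/2}\max_{t_0\leq s\leq t}\bar Z(s)-2\ell(t)+\log(4\pi)\leq x\Big\}=\exp(-e^{-x}).$$
\end{thm}

\section{Related literature}

\noindent{\sc Random walks}. The classical models for Theorems \ref{thm:flil} and \ref{thm:conv} are Strassen's functional LIL \cite{Str64} and his converse to the LIL \cite{Str66}. An integral test normalized by truncated variances goes back to Feller \cite{Fel}, whose proof was repaired by Bai \cite{Bai}. Theorem \ref{thm:de} is an analogue of the theorem of Darling and Erd\H{o}s \cite{DE}, in the form given by Einmahl \cite{Ein}. For random walks, the integrand in the test contains an extra factor $\psi(t)$. It is absent here because the relevant Gaussian process has smooth paths.

\smallskip
\noindent{\sc Random power series}. For $\xi=1$, the perpetuity is a power series with independent coefficients. The LIL for such series is due to Gaposhkin \cite{Gap}, Lai \cite{Lai} and Bovier and Picco \cite{BP}. Zhang \cite{Zha} derived it from a strong approximation by a Gaussian series, and a functional version is studied in \cite{Sto}. We claim no novelty for Theorems \ref{thm:flil} and \ref{thm:conv} in this special case. For parallel work on random Dirichlet series, see \cite{IK} and the references there.

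\smallskip
\noindent{\sc Discounted perpetuities}. Vervaat \cite{Ver} proved a central limit theorem for $Z(t)$, with arbitrary $\me\eta$, when $\xi$ and $\eta$ have finite variances. The closest earlier result is \eqref{eq:ins}, and we know of no later improvement of it. The sequel \cite{IMN} to \cite{INS} concerns a different model, in which the drift of the random walk tends to zero. Theorem \ref{thm:flil} contains \eqref{eq:ins}, and its proof does not use \eqref{eq:ins}. Theorems \ref{thm:test} and \ref{thm:de} apply, in particular, under exactly the assumptions of \eqref{eq:ins}. The case $\me\xi=\infty$ is not treated here.

\smallskip
\noindent{\sc Methods}. The Skorokhod embedding is used as in \cite{Str64}, and the passage to a Gaussian series is in the spirit of \cite{Zha}. Truncating a power of the logarithm below the natural level is an idea familiar from \cite{Ein}. The block argument at the end of Section \ref{sec:conv} follows de Acosta \cite{dA}; a similar one appears in \cite{INS}.

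\section{Proof of Theorem \ref{thm:flil}}\label{sec:flil}

The letter $C$ stands for finite positive constants which may change from line to line. In Sections \ref{sec:flil} and \ref{sec:test} they may be random, and relations between random quantities hold a.s. Since $h(x)/x^{1/2}$ is nondecreasing and $h(x)/x$ is nonincreasing,
\begin{equation}\label{eq:h}
h(ux)\leq\max(u^{1/2},u)h(x),\quad u,x>0.
\end{equation}

\begin{lemma}\label{lem:abel}
Let $\lambda>0$, $x_k,y_k\geq0$ and $\sum_{k\leq n}x_k=O(n)$. If $y_k$ is $O(1)$, $O(h(k))$ or $o(h(k))$, then $t^{-1}\sum_{k\geq1}x_ky_ke^{-\lambda k/t}$ is $O(1)$, $O(h(t))$ or $o(h(t))$, respectively, as $t\to\infty$.
\end{lemma}
\begin{proof}
The expression equals $\lambda t^{-1}\int_0^\infty X(tu)e^{-\lambda u}\dd u$, where $X(s):=\sum_{k\leq s}x_ky_k$ is $O(s)$, $O(sh(s))$ or $o(sh(s))$, respectively. Apply \eqref{eq:h} and dominated convergence.
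\end{proof}

Let $J_k$ be the closed interval with endpoints $S_{k-1}$ and $S_k$. Fix a compact set $Q\subset\mathbb C_+$ and put $\lambda:=(\mu/2)\min_{z\in Q}{\rm Re}\,z$. The strong law of large numbers gives $\min J_k\geq\mu k/2-C$, whence
\begin{equation}\label{eq:weight}
|e^{-zx/t}|\leq Ce^{-\lambda k/t},\quad x\in J_k,\ z\in Q,\ t\geq1,\ k\geq1.
\end{equation}
Let $Z^\zeta$ be defined as $Z$, with $\zeta_k:=\eta_k-c\xi_k$ in place of $\eta_k$. Put $\Xi_k:=|\xi_k|+\1_{\{c\neq0\}}|\xi_k|^{4/3}\ell(|\xi_k|)^{-1/3}$. Under (M2) these variables are integrable. The next lemma does not require (M1).

\begin{lemma}\label{lem:rem}
Assume $\me|\eta|<\infty$ and {\rm (M2)}. For $t\geq1$ and $z\in Q$,
$$|Z(t/z)-ct/z-Z^\zeta(t/z)|\leq Ct^{-1}\sum_{k\geq1}\Xi_kh(\Xi_k)e^{-\lambda k/t},$$
and the right-hand side is $o(h(t))$ as $t\to\infty$.
\end{lemma}
\begin{proof}
In terms of oriented integrals, $t/z=\sum_{k\geq1}\int_{S_{k-1}}^{S_k}e^{-zx/t}\dd x$. By \eqref{eq:weight}, the left-hand side equals
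$$\Big|c\sum_{k\geq1}\int_{S_{k-1}}^{S_k}\big(e^{-zS_{k-1}/t}-e^{-zx/t}\big)\dd x\Big|\leq C|c|t^{-1}\sum_{k\geq1}\xi_k^2e^{-\lambda k/t}.$$
If $c\neq0$, then $\xi_k^2\leq\Xi_k^{3/2}\ell(|\xi_k|)^{1/2}\leq\Xi_kh(\Xi_k)$. Finally, $\Xi_k=o(k)$, so $h(\Xi_k)=o(h(k))$ by \eqref{eq:h}, and Lemma \ref{lem:abel} applies.
\end{proof}

If $\sigma=0$, then $Z^\zeta=0$, and Theorem \ref{thm:flil} follows from Lemma \ref{lem:rem}. Assume now (M) and $\sigma>0$, and put $\rho:=\sigma^2/\mu$.

Let $W$ be a standard Brownian motion, extended by zero to $(-\infty,0)$. By Skorokhod's theorem \cite[Theorem 5.15]{MP}, its natural filtration has a stopping time $\theta$ such that $W(\theta)$ is distributed as $\zeta$ and $\me\theta=\sigma^2$. Applying this stopping rule repeatedly, we obtain stopping times $\tau_0=0$, $\tau_k=\theta_1+\ldots+\theta_k$, and we put $\zeta_k:=W(\tau_k)-W(\tau_{k-1})$. Let $U_1,U_2,\ldots$ be independent uniform variables, independent of $W$. Generate $\xi_k$ from $(\zeta_k,U_k)$ according to the conditional distribution of $\xi$ given $\zeta$, and put $\eta_k:=\zeta_k+c\xi_k$. The sequence $(\xi_k,\eta_k)$ has the required distribution, so we may work with this version of it.

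For $r,\varrho>0$, define
$$G_r(z):=\int_0^\infty W(rx)ze^{-zx}\dd x,\qquad\Delta_k(\varrho):=\max_{x\in J_k}|W(\tau_k)-W(\varrho x)|.$$
The LIL for $W$ and \eqref{eq:h} give
\begin{equation}\label{eq:W}
|W(rx)|\leq C(1+x)h(r),\quad x\geq0,\ r\geq1.
\end{equation}

\begin{lemma}\label{lem:key}
For $t\geq1$, $z\in Q$ and $\varrho>0$, with $C$ not depending on $t$, $z$ or $\varrho$,
$$|Z^\zeta(t/z)-G_{\varrho t}(z)|\leq Ct^{-1}\sum_{k\geq1}|\xi_k|\Delta_k(\varrho)e^{-\lambda k/t}.$$
\end{lemma}
\begin{proof}
Since $W(\tau_n)e^{-zS_n/t}\to0$, summation by parts gives $Z^\zeta(t/z)=\sum_{k\geq1}W(\tau_k)(e^{-zS_{k-1}/t}-e^{-zS_k/t})$. Also, $G_{\varrho t}(z)=\int_0^\infty W(\varrho x)(z/t)e^{-zx/t}\dd x$. Splitting this integral at the points $S_k$, we obtain
$$Z^\zeta(t/z)-G_{\varrho t}(z)=\frac zt\sum_{k\geq1}\int_{S_{k-1}}^{S_k}\big(W(\tau_k)-W(\varrho x)\big)e^{-zx/t}\dd x.$$
The claim follows from \eqref{eq:weight}.
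\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flil}]
We use Strassen's theorem \cite{Str64} on the half-line. It states that, as $r\to\infty$, the functions $W(r\,\cdot)/(2^{1/2}h(r))$ are a.s.\ relatively compact for locally uniform convergence, and that their limit points are the functions $x\mapsto\int_0^xg(y)\dd y$ with $\int_0^\infty g^2(y)\dd y\leq1$. In particular, they are asymptotically equicontinuous on compact intervals. We have $\tau_k/k\to\sigma^2$, and $\rho x/k\to\sigma^2$ uniformly in $x\in J_k$. Therefore $\Delta_k(\rho)=o(h(k))$, and Lemmas \ref{lem:abel}--\ref{lem:key} yield
\begin{equation}\label{eq:approx}
\sup_{z\in Q}|Z(t/z)-ct/z-G_{\rho t}(z)|=o(h(t)),\quad t\to\infty.
\end{equation}
The map sending $f$ to the function $z\mapsto\int_0^\infty f(x)ze^{-zx}\dd x$ is continuous from $\{f\in C[0,\infty):|f(x)|\leq C(1+x)\}$ to $\mathcal A$. It sends $\int_0^\cdot g(y)\dd y$ to the Laplace transform of $g$. The first assertion now follows from \eqref{eq:W} and $h(\rho t)\sim\rho^{1/2}h(t)$. For the second, take $z=1$ and note that the norm of $e^{-x}$ in $L^2(0,\infty)$ is $2^{-1/2}$.
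\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

In this section the constants are deterministic, and $n$ ranges over $\md:=\{2,4,8,\ldots\}$. A permutation of finitely many pairs $(\xi_k,\eta_k)$ changes $Z(n)$ by $O(1)$. By the Hewitt--Savage zero-one law, the upper limit in the theorem is a.s.\ constant. Hence it suffices to derive (M) from the assumption that, for some constant $K_0$,
\begin{equation}\label{eq:bounded}
|Z(n)-a(n)|\leq K_0h(n)\quad\text{for all large }n\in\md\quad\text{a.s.}
\end{equation}
Put
$$Z_m(n):=\sum_{k=1}^me^{-S_{k-1}/n}\eta_k,\qquad\chi_m(n):=Z_m(n)-(1-e^{-S_m/n})a(n).$$
We first turn \eqref{eq:bounded} into a summability statement by deleting blocks from the sequence.

\begin{lemma}\label{lem:del}
Under \eqref{eq:bounded} there is a constant $K$ such that, both for $m=1$ and for $m=n/2$,
$$\sum_{n\in\md}\frac nm\,\mmp\{|\chi_m(n)|>Kh(n),\ |S_m|\leq(1+\mu)n\}<\infty.$$
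\end{lemma}
\begin{proof}
For each $n$, split the integers in $(n/2,n]$ into $n/(2m)$ blocks $I=(k,k+m]$. Let $\chi_I$ and $S_I$ be the versions of $\chi_m(n)$ and $S_m$ computed from the pairs in $I$. The events $\mathcal B_I:=\{|\chi_I|>Kh(n),\,|S_I|\leq(1+\mu)n\}$, taken over all $n$ and $I$, are independent. We have to show that $\sum_I\mmp(\mathcal B_I)<\infty$.

Put $D:=Z(n)-a(n)$. Let $D'$ be the same quantity for the sequence from which the block $I$ is deleted, and $D''$ that for the sequence from which the first $k+m$ pairs are deleted. Both are distributed as $D$, and
$$D-D'=e^{-S_k/n}\big(\chi_I-(1-e^{-S_I/n})D''\big).$$
The event $\mathcal C_I:=\{|D'|\leq K_0h(n),\,|D''|\leq K_0h(n),\,S_k\leq2\mu n\}$ is independent of $\mathcal B_I$. Its probability is at least $1/2$ for all $I$ once $n$ is large, and we discard the other $n$. Choose $K$ with $e^{-2\mu}(K-e^{1+\mu}K_0)>2K_0$. Then $|D|>K_0h(n)$ on $\mathcal H_I:=\mathcal B_I\cap\mathcal C_I$, so a.s.\ only finitely many $\mathcal H_I$ occur. On the other hand, for $I\neq I'$,
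$$\mmp(\mathcal H_I\cap\mathcal H_{I'})\leq\mmp(\mathcal B_I)\mmp(\mathcal B_{I'})\leq4\mmp(\mathcal H_I)\mmp(\mathcal H_{I'}).$$
If $\sum_I\mmp(\mathcal B_I)=\infty$, then $\sum_I\mmp(\mathcal H_I)=\infty$, and by the Kochen--Stone lemma \cite{KS} infinitely many $\mathcal H_I$ occur with probability at least $1/4$. This is a contradiction.
\end{proof}

Put $\alpha(n):=a(n)/n$ and $g_n(x):=n(1-e^{-x/n})$. For $|x|\leq n$,
\begin{equation}\label{eq:g}
|g_n(x)|\leq2|x|,\qquad0\leq x-g_n(x)\leq\frac{x^2}{n},\qquad g_{2n}(x)-g_n(x)=n(1-e^{-x/(2n)})^2\geq\frac{x^2}{4en}.
\end{equation}
Let $L=L(\xi,\eta)$ be the least element of $\md$ such that
\begin{equation}\label{eq:L}
|\xi|\leq n\quad\text{and}\quad|\eta-\alpha(n)g_n(\xi)|\leq Kh(n)\quad\text{for all }n\in\md,\ n\geq L.
\end{equation}
We have $L\leq2+2\sum n$, the sum being over those $n\in\md$ for which one of the two inequalities fails. Lemma \ref{lem:del} with $m=1$ and $\me|\xi|<\infty$ therefore give $\me L<\infty$.

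Put $L_k:=L(\xi_k,\eta_k)$ and $w_k:=e^{-S_{k-1}/n}$. Let $\mathcal E_n$ be the event on which
$$\max_{k\leq n}L_k\leq n,\qquad\sum_{k\leq n}|\xi_k|\leq2n\me|\xi|,\qquad S_{n/2}\geq\mu n/4,\qquad|\chi_{n/2}(n)|\leq Kh(n).$$
By $\me L<\infty$, the law of large numbers and Lemma \ref{lem:del} with $m=n/2$, $\mmp(\mathcal E_n)\to1$. On $\mathcal E_n$,
\begin{equation}\label{eq:w}
g_n(S_{n/2})\geq n/C,\qquad w_k\leq C,\qquad|w_{k+1}-w_k|\leq C|\xi_k|/n\quad(k\leq n).
\end{equation}

\begin{lemma}\label{lem:first}
Under \eqref{eq:bounded}, the sequence $\alpha$ is bounded and $\me|\eta|<\infty$.
\end{lemma}
\begin{proof}
Since $\alpha(n)g_n(S_{n/2})=Z_{n/2}(n)-\chi_{n/2}(n)$, on $\mathcal E_n$ we have $|\alpha(n)|\leq C(1+n^{-1}\sum_{k\leq n}|\eta_k|\1_{\{L_k\leq n\}})$. By Markov's inequality, the average on the right is at most twice its mean with probability at least $1/2$. As $\alpha(n)$ is deterministic,
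$$|\alpha(n)|\leq C(1+\me[|\eta|;L\leq n])$$
for large $n$, hence for all $n\in\md$. Further, \eqref{eq:g} and \eqref{eq:L} give $|\eta|\leq CL(1+|\alpha(L)|)$. Put $\alpha^*(n):=\max\{|\alpha(i)|:i\in\md,\,i\leq n\}$. For any $M\in\md$, with $C$ independent of $M$,
$$\alpha^*(n)\leq C(1+\alpha^*(M))+C(1+\alpha^*(n))\me[L;L>M].$$
Choose $M$ so that $C\me[L;L>M]\leq1/2$. Then $\alpha^*$ is bounded, and consequently $|\eta|\leq CL$.
\end{proof}

Thus $c$ and $\zeta$ are well defined. Put $T_k:=\zeta_1+\ldots+\zeta_k$. Since $\me\zeta=0$, truncation and Kolmogorov's inequality show that, for $y>0$,
\begin{equation}\label{eq:kolm}
\max_{k\leq n}|T_k|\leq n\me[|\zeta|;L>n]+y\big(n\me[\zeta^2;L\leq n]\big)^{1/2}
\end{equation}
with probability at least $1-y^{-2}-n\mmp\{L>n\}=1-y^{-2}-o(1)$.

\begin{lemma}\label{lem:second}
Under \eqref{eq:bounded}, $a(n)=cn+O(h(n))$, $|\zeta|\leq Ch(L)$, and {\rm (M2)} holds.
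\end{lemma}
\begin{proof}
Put $\beta(n):=\alpha(n)-c$, $\omega(n):=h(n)/n$ and $V:=|\zeta|+|c|\xi^2/L$. By \eqref{eq:g} and \eqref{eq:L},
$$|\zeta+c(\xi-g_n(\xi))|\leq Kh(2L)+2L|\beta(n)|\quad\text{for }n=L\text{ and }n=2L.$$
Comparing these two inequalities and using the last part of \eqref{eq:g}, we bound $|c|\xi^2/L$. The middle part of \eqref{eq:g} then bounds $|\zeta|$. The result is
\begin{equation}\label{eq:V}
V\leq CL\big(\omega(L)+|\beta(L)|+|\beta(2L)|\big).
\end{equation}
In particular, $V\leq CL$.

Next we estimate $\beta$ in terms of $V$. The identity $g_n(S_{n/2})=\sum_{k\leq n/2}w_kg_n(\xi_k)$ gives
$$\beta(n)g_n(S_{n/2})=\sum_{k\leq n/2}w_k\zeta_k+c\sum_{k\leq n/2}w_k(\xi_k-g_n(\xi_k))-\chi_{n/2}(n).$$
Summation by parts, \eqref{eq:g} and \eqref{eq:w} show that, on $\mathcal E_n$,
$$n|\beta(n)|\leq C\Big(h(n)+\max_{k\leq n}|T_k|+|c|n^{-1}\sum_{k\leq n}\xi_k^2\1_{\{L_k\leq n\}}\Big).$$
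The mean of the last term in the parentheses is at most $\me[LV;L\leq n]\leq(n\,\me L\,\me[V^2;L\leq n])^{1/2}$. By Markov's inequality, this term is at most four times its mean with probability at least $3/4$. For large $n$, this event, $\mathcal E_n$ and \eqref{eq:kolm} with $y=2$ occur together with positive probability. Hence, for all $n\in\md$,
\begin{equation}\label{eq:beta}
|\beta(n)|\leq C\Big(\omega(n)+\me[V;L>n]+\big(n^{-1}\me[V^2;L\leq n]\big)^{1/2}\Big).
\end{equation}

For $\varepsilon>0$, put $\omega_\varepsilon:=\omega+\varepsilon$ and $B:=\sup_{n\in\md}|\beta(n)|/\omega_\varepsilon(n)$, which is finite by Lemma \ref{lem:first}. The function $\omega_\varepsilon(n)$ is nonincreasing, while $n\omega_\varepsilon^2(n)$ is nondecreasing. By \eqref{eq:V}, $V\leq C(1+B)L\omega_\varepsilon(L)$. Let $M\in\md$ and $\kappa_M:=\me[L;L>M]$. For $n\geq M$, with $C$ independent of $\varepsilon$ and $M$,
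$$\me[V;L>n]\leq C(1+B)\kappa_M\omega_\varepsilon(n),\qquad\me[V^2;L\leq n]\leq CM^2+C(1+B)^2\kappa_Mn\omega_\varepsilon^2(n).$$
For $n<M$, we have $|\beta(n)|\leq C\leq CM\omega(n)$ because $\omega(n)\geq n^{-1/2}$. Thus \eqref{eq:beta} yields
$$B\leq CM+C(1+B)(\kappa_M+\kappa_M^{1/2}).$$
Fixing a large $M$, we get a bound on $B$ which does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $|\beta(n)|\leq C\omega(n)$, which is the first claim.

Now \eqref{eq:V} reads $V\leq Ch(L)$, and the second claim follows. If $c\neq0$, we also obtain $|\xi|^{4/3}\leq CL\ell(L)^{1/3}$. Either $|\xi|\leq L^{3/4}$ or $\ell(L)\leq C\ell(|\xi|)$. In both cases $|\xi|^{4/3}\ell(|\xi|)^{-1/3}\leq CL$, which proves (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
It remains to derive (M1) from \eqref{eq:bounded}. By Lemmas \ref{lem:rem} and \ref{lem:second}, $Z^\zeta$ satisfies \eqref{eq:bounded} with $a=0$ and another constant. Write $Z_m^\zeta(n):=\sum_{k\leq m}w_k\zeta_k$. Lemma \ref{lem:del} provides $K_1$ such that
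\begin{equation}\label{eq:sum}
\sum_{n\in\md}\mmp\{|Z^\zeta_{n/2}(n)|>K_1h(n),\ |S_{n/2}|\leq(1+\mu)n\}<\infty.
\end{equation}
Suppose that $\me\zeta^2=\infty$. The characteristic function $\varphi$ of $\zeta$ then satisfies $(1-|\varphi(u)|^2)/u^2\to\infty$ as $u\to0$, by Fatou's lemma. Esseen's concentration inequality \cite{Ess} and dominated convergence give, for each $x>0$,
\begin{equation}\label{eq:conc}
\mmp\{|T_p|\leq xp^{1/2}\}\leq Cx\int_{-1/x}^{1/x}|\varphi(up^{-1/2})|^p\dd u\to0,\quad p\to\infty.
\end{equation}

For large $n$, let $q$ be the power of $2$ with $\ell(n)/4<q\leq\ell(n)/2$, and put $p:=n/(2q)\in\md$. From $|\zeta|\leq Ch(L)$ we get $p\me[|\zeta|;L>p]\leq Ch(p)$ and $p\me[\zeta^2;L\leq p]\leq Ch^2(p)$. By \eqref{eq:kolm}, $\max_{k\leq p}|T_k|/h(p)$ is bounded in probability. On $\mathcal E_n$, summation by parts and \eqref{eq:w} give
$$|Z_p^\zeta(n)-T_p|\leq C\max_{k\leq p}|T_k|\cdot n^{-1}\sum_{k\leq p}|\xi_k|.$$
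The right-hand side is $O(h(p)/q)=o(p^{1/2})$ in probability. So \eqref{eq:conc} shows that, for any fixed $x$ and all large $n$, there is a deterministic sign $\epsilon_n\in\{-1,1\}$ with
$$\mmp\{\epsilon_nZ^\zeta_p(n)>xp^{1/2},\ 0\leq S_p\leq2\mu p\}\geq1/3.$$
Split the first $n/2$ pairs into $q$ consecutive blocks of length $p$. With probability at least $3^{-q}\geq1/\log n$, the copies of the last event occur in all these blocks. In that case $0\leq S_{ip}\leq\mu n$ for $i\leq q$, and
$$|Z^\zeta_{n/2}(n)|\geq e^{-\mu}xqp^{1/2}\geq8^{-1/2}e^{-\mu}xh(n).$$
Since $\sum_{n\in\md}1/\log n=\infty$, this contradicts \eqref{eq:sum} when $x>8^{1/2}e^\mu K_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:test} and \ref{thm:de}}\label{sec:test}

Assume (M) and $\sigma>0$. We keep the embedding of Section \ref{sec:flil} and put
$$Y(r):=(2/r)^{1/2}G_r(1)=(2/r)^{1/2}\int_0^\infty e^{-y/r}\dd W(y).$$
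Since $rY'(r)=(2/r)^{1/2}\int_0^\infty W(rx)(x-3/2)e^{-x}\dd x$, inequality \eqref{eq:W} gives
\begin{equation}\label{eq:lip}
|Y(r)|+|rY'(r)|\leq C\ell(r)^{1/2},\quad r\geq1.
\end{equation}
Together with \eqref{eq:approx}, $2v(t)\sim\rho t$ and Theorem \ref{thm:flil}, this shows that
\begin{equation}\label{eq:rough}
\bar Z(t)-Y(2v(t))=o(\ell(t)^{1/2}),\qquad\max(|\bar Z(t)|,|Y(2v(t))|)<2\ell(t)^{1/2}\ \text{ for large }t.
\end{equation}
An integral test needs a much smaller error. The next result provides one at all times when either process is large.

\begin{assertion}\label{prop:dich}
With probability one, for all large $t$ at least one of the following inequalities holds:
$$|\bar Z(t)-Y(2v(t))|\leq(\log t)^{-1/70},\qquad\max(|\bar Z(t)|,|Y(2v(t))|)\leq\ell(t)^{1/2}.$$
\end{assertion}

The proof rests on three lemmas. Put $W_k^*:=\max_{\tau_{k-1}\leq y\leq\tau_k}|W(y)-W(\tau_{k-1})|$. These variables are independent and identically distributed, and $\me(W_1^*)^2\leq4\sigma^2$ by Doob's inequality.

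\begin{lemma}\label{lem:trunc}
$\int_0^\infty|\me\min(\theta,s)-\sigma^2(s)|s^{-1}\dd s<\infty$.
\end{lemma}
\begin{proof}
Since $\me\theta=\me\zeta^2$, the absolute value equals $|\me(\theta-s)^+-\me(\zeta^2-s)^+|$. Put $f_s(x):=((|x|-s^{1/2})^+)^2$. Then $(x^2-s)^+-f_s(x)=2s^{1/2}(|x|-s^{1/2})^+$, and the integral of this against $s^{-1}\dd s$ is $2x^2$. We may therefore replace $\me(\zeta^2-s)^+$ with $\me f_s(\zeta)$.

Apply It\^o's formula at time $\min(\theta,n)$ and let $n\to\infty$, using $\me(W_1^*)^2<\infty$. This gives $\me f_s(\zeta)=\me\int_0^\theta\1_{\{W^2(y)>s\}}\dd y$. Also, $(\theta-s)^+=\int_0^\theta\1_{\{y>s\}}\dd y$. Thus
$$\int_0^\infty|\me(\theta-s)^+-\me f_s(\zeta)|\frac{\dd s}{s}\leq\me\int_0^\theta\big|\log(W^2(y)/y)\big|\dd y.$$
As $\log^+(x^2)\leq2|x|$, the positive part of the logarithm contributes at most $4\me[W_1^*\theta^{1/2}]<\infty$. Given the past up to time $y/2$, the variable $W(y)/y^{1/2}$ has a density bounded by $1$. So the negative part contributes at most $\int_{-1}^1|\log x^2|\dd x\int_0^\infty\mmp\{\theta>y/2\}\dd y<\infty$.
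\end{proof}

The variables $\Theta_k:=\Xi_k+\theta_k+\zeta_k^2$ are independent, identically distributed and integrable. Put $\delta:=1/15$ and, for $j\geq1$,
$$N_j:=\lfloor e^jj^\delta\rfloor,\qquad u_j:=e^jj^{-4\delta},\qquad p_j:=\mmp\{\Theta_1>u_j\},$$
$$d_j:=\sup_{e^j\leq t\leq e^{j+1}}\big(|\me\min(\theta,u_j)-\sigma^2(t)|+|\mu(u_j)-\mu(t)|\big).$$
Since $u_{j+1}\geq2u_j$, we have $\sum_ju_jp_j\leq2\me\Theta_1$. The functions $\me\min(\theta,s)$, $\sigma^2(s)$ and $\mu(s)$ are $p_j$-Lipschitz on $[u_j,\infty)$. Hence
$$d_j\leq3e^{j+1}p_j+\int_{e^j}^{e^{j+1}}|\me\min(\theta,s)-\sigma^2(s)|\frac{\dd s}{s},$$
and $\sum_jj^{-4\delta}d_j<\infty$ by Lemma \ref{lem:trunc}. For the deterministic set $\mathcal J:=\{j:d_j>j^{-2\delta}\}$, it follows that
\begin{equation}\label{eq:thin}
\sum_{j\in\mathcal J}j^{-6\delta}<\infty.
\end{equation}
Call $j$ {\it regular} if $j\notin\mathcal J$ and $\max_{k\leq N_j}\Theta_k\leq u_j$, and {\it irregular} otherwise.

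\begin{lemma}\label{lem:reg}
With probability one, $|\bar Z(t)-Y(2v(t))|\leq Cj^{-\delta/4}$ for all large regular $j$ and all $t\in[e^j,e^{j+1}]$.
\end{lemma}
\begin{proof}
Consider the variables $\min(\theta_k,u_j)$ and $\max(-u_j,\min(\xi_k,u_j))$, $k\leq N_j$. They are bounded by $u_j$, and for each of the two families the sum of the variances is at most $N_ju_j\me\Theta_1\leq e^{2j}j^{-3\delta}\me\Theta_1$. By Bernstein's maximal inequality, the probability that some centered partial sum exceeds $e^jj^{-\delta}$ in absolute value is $O(\exp(-\gamma j^\delta))$ for some $\gamma>0$. This is summable. For regular $j$ the truncation has no effect and $N_jd_j\leq e^jj^{-\delta}$. So, for large regular $j$,
$$|\tau_k-k\sigma^2(t)|+|S_k-k\mu(t)|\leq3e^jj^{-\delta},\quad k\leq N_j,\ t\in[e^j,e^{j+1}].$$
Put $\rho(t):=\sigma^2(t)/\mu(t)$, so that $\rho(t)\to\rho$ and $\rho(t)t=2v(t)$. For $k\leq N_j$ and $x\in J_k$ we have $|x-S_k|\leq u_j$. Consequently, for a deterministic constant $\kappa$,
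$$|\tau_k-\rho(t)x|\leq\kappa e^jj^{-\delta},\qquad\tau_k\leq\kappa e^jj^\delta.$$
Cover $[0,2\kappa e^jj^\delta]$ by $O(j^{2\delta})$ half-overlapping intervals of length $2\kappa e^jj^{-\delta}$. The oscillation of $W$ on one of them exceeds $e^{j/2}j^{-\delta/4}$ with probability $O(j^{2\delta}\exp(-\gamma'j^{\delta/2}))$ for some $\gamma'>0$, which is again summable. Thus $\Delta_k(\rho(t))\leq e^{j/2}j^{-\delta/4}$ for all $k\leq N_j$ when $j$ is large and regular.

Lemmas \ref{lem:rem} and \ref{lem:key}, with $Q=\{1\}$ and $\varrho=\rho(t)$, give
$$|Z(t)-ct-G_{2v(t)}(1)|\leq Ct^{-1}\sum_{k\geq1}\Theta_k\big(\Delta_k(\rho(t))+h(\Theta_k)\big)e^{-\lambda k/t}.$$
For $k\leq N_j$, the factor in parentheses is at most $e^{j/2}j^{-\delta/4}+h(u_j)=O(e^{j/2}j^{-\delta/4})$. By Lemma \ref{lem:abel}, these $k$ contribute $O(e^{j/2}j^{-\delta/4})$. For all $k$, the same factor is at most $Ch(k)$ uniformly in large $t$, by \eqref{eq:W}. Hence the terms with $k>N_j$ contribute at most
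$$Ce^{-\lambda N_j/(2t)}t^{-1}\sum_{k\geq1}\Theta_kh(k)e^{-\lambda k/(2t)}=O\big(h(t)\exp(-\lambda j^\delta/6)\big).$$
Division by $v(t)^{1/2}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:irr}
With probability one, as $j\to\infty$ along irregular values,
$$\max_{\rho e^{j-1}\leq r\leq\rho e^{j+2}}|Y(r)|\leq\lambda_j+o(1),\quad\text{where}\quad\lambda_j:=(14\delta\log j)^{1/2}.$$
\end{lemma}
\begin{proof}
Choose a deterministic set $R_j$ of $O(j^\delta)$ points which is $j^{-\delta}$-dense in $[\rho e^{j-1},\rho e^{j+2}]$ on the logarithmic scale. By \eqref{eq:lip}, it suffices to bound the maximum over $R_j$. Each $Y(r)$ is standard normal, so $\mmp\{\max_{r\in R_j}|Y(r)|>\lambda_j\}=O(j^{-6\delta})$. By \eqref{eq:thin} and the Borel--Cantelli lemma, this settles the case $j\in\mathcal J$.

For the remaining irregular $j$, there is $k\leq N_j$ with $\Theta_k>u_j$. We remove the $k$th piece of the Brownian path. Put
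$$M_r(y):=(2/r)^{1/2}\int_0^ye^{-x/r}\dd W(x),\qquad y_k(r):=M_r(\tau_k)-M_r(\tau_{k-1}).$$
Integration by parts gives $|y_k(r)|\leq(2/r)^{1/2}e^{-\tau_{k-1}/r}W_k^*$. Since $W_k^*=o(k^{1/2})=o(\tau_{k-1}^{1/2})$ and $x^{1/2}e^{-x}$ is bounded,
\begin{equation}\label{eq:piece}
\lim_{r\to\infty}\sup_{k\geq1}|y_k(r)|=0.
\end{equation}
Let $\mathcal G_k$ be generated by the past of $W$ up to $\tau_k$ and by $U_1,\ldots,U_k$. The variable $\Theta_k$ is $\mathcal G_k$-measurable and independent of $\mathcal G_{k-1}$. Given $\mathcal G_k$, the variable $Y(r)-M_r(\tau_k)$ is centered normal with variance $e^{-2\tau_k/r}\leq e^{-2\tau_{k-1}/r}$. Therefore, for real $s$,
\begin{align*}
\me\big[e^{s(Y(r)-y_k(r))};\Theta_k>u_j\big]&\leq\me\big[\exp\big(sM_r(\tau_{k-1})+s^2e^{-2\tau_{k-1}/r}/2\big);\Theta_k>u_j\big]\\
&=p_j\me e^{sY(r)}=p_je^{s^2/2}.
\end{align*}
Taking $s=\pm\lambda_j$, we obtain
$$\mmp\{\Theta_k>u_j\text{ and }|Y(r)-y_k(r)|>\lambda_j\text{ for some }k\leq N_j,\ r\in R_j\}=O(j^\delta N_jp_jj^{-7\delta})=O(u_jp_j).$$
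This is summable, and the claim follows from the Borel--Cantelli lemma and \eqref{eq:piece}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
Let $t\in[e^j,e^{j+1}]$ with $j$ large. If $j$ is regular, Lemma \ref{lem:reg} gives the first inequality, because $\delta/4=1/60$. If $j$ is irregular, note that $2v(t)\in[\rho e^{j-1},\rho e^{j+2}]$ and $14\delta<1$. The second inequality then follows from Lemma \ref{lem:irr} and \eqref{eq:rough}.
\end{proof}

We now recall two results on Gaussian processes. Part (i) is the case $\alpha=2$ of \cite[Theorem A]{PQ}, and part (ii) is contained in \cite[Theorem 8.2.7]{LLR}.

\begin{lemma}\label{lem:gauss}
Let $X$ be a continuous centered stationary Gaussian process. Assume that its covariance is $1-\nu^2s^2/2+o(s^2)$ as $s\to0$, with $\nu>0$, and is $o(1/\log s)$ as $s\to\infty$.

\noindent{\rm (i)} For a positive nondecreasing $\phi$ with $\phi(\infty)=\infty$, the probability $\mmp\{X(s)>\phi(s)\ \text{{\rm i.o.}}\}$ is $0$ if $\int^\infty e^{-\phi^2(s)/2}\dd s<\infty$, and $1$ otherwise.

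\noindent{\rm (ii)} As $T\to\infty$, the distribution function of $(2\log T)^{1/2}\max_{0\leq s\leq T}X(s)-2\log T-\log(\nu/(2\pi))$ converges to $\exp(-e^{-x})$.
\end{lemma}

The process $X(s):=Y(e^s)$ is stationary with covariance $1/\cosh(s/2)$, so the lemma applies with $\nu=1/2$.

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $\tilde Z(t):=(1+O(1/\ell(t)))\bar Z(t)$, the factor being deterministic. By \eqref{eq:rough} and Proposition \ref{prop:dich}, there is a deterministic $K>0$ such that, for all large $t$,
\begin{equation}\label{eq:alt}
|\tilde Z(t)-Y(2v(t))|\leq K\ell(t)^{-1/2}\quad\text{or}\quad\max(|\tilde Z(t)|,|Y(2v(t))|)<(2\ell(t))^{1/2}.
\end{equation}
We also use that $\rho t/2\leq2v(t)\leq2\rho t$ for large $t$, and that monotonicity of $\psi$ gives
\begin{equation}\label{eq:mono}
\int_{t^{1/2}}^te^{-\psi^2(s)/2}\frac{\dd s}{s}\geq\frac12e^{-\psi^2(t)/2}\log t.
\end{equation}

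\noindent{\sc Case $I(\psi)<\infty$}. Replacing $\psi$ with $\min(\psi,2\ell^{1/2})$ keeps the integral finite, so assume that $\psi\leq2\ell^{1/2}$. By \eqref{eq:mono}, $\psi\geq(2\ell)^{1/2}$ eventually. The function $\psi_-:=\psi-2K/\psi$ is nondecreasing, and $\psi_-^2\geq\psi^2-4K$. By Lemma \ref{lem:gauss}(i), $Y(r)\leq\psi_-(r/(2\rho))$ for large $r$. Hence, for large $t$,
$$Y(2v(t))\leq\psi_-(t)\leq\psi(t)-K\ell(t)^{-1/2}.$$
Each alternative in \eqref{eq:alt} now implies $\tilde Z(t)\leq\psi(t)$.

\smallskip
\noindent{\sc Case $I(\psi)=\infty$}. Replacing $\psi$ with $\max(\psi,(2\ell)^{1/2})$ keeps the integral infinite. This is obvious if $\psi\geq(2\ell)^{1/2}$ eventually. Otherwise, for the new function the right-hand side of \eqref{eq:mono} equals $1/2$ for arbitrarily large $t$. So assume that $\psi\geq(2\ell)^{1/2}$. The function $\psi_+:=\psi+2K/\psi$ is eventually nondecreasing, and $\psi_+^2=\psi^2+O(1)$. By Lemma \ref{lem:gauss}(i), $Y(r)>\psi_+(2r/\rho)$ i.o. The continuous function $2v$ takes all large values, so $Y(2v(t))>\psi_+(t)$ i.o. For large $t$ with this property, \eqref{eq:rough} forces $\psi(t)<2\ell(t)^{1/2}$, whence
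$$Y(2v(t))>\psi(t)+K\ell(t)^{-1/2}.$$
This excludes the second alternative in \eqref{eq:alt}, and the first gives $\tilde Z(t)>\psi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:de}]
Put $t_1:=\exp((\log t)^{1/4})$, so that $2\ell(t_1)^{1/2}=\ell(t)^{1/2}$ for large $t$. By \eqref{eq:rough} and continuity, $\bar Z(s)$ and $Y(2v(s))$ are at most $\ell(t)^{1/2}$ for all $s\in[t_0,t_1]$ when $t$ is large. On $[t_1,t]$ we apply Proposition \ref{prop:dich}. This shows that
$$\max\Big(\ell(t)^{1/2},\max_{t_0\leq s\leq t}\bar Z(s)\Big)\quad\text{and}\quad\max\Big(\ell(t)^{1/2},\max_{t_0\leq s\leq t}Y(2v(s))\Big)$$
differ by at most $(\log t)^{-1/280}=o(\ell(t)^{-1/2})$. The image of $[t_0,t]$ under $s\mapsto\log(2v(s))$ is a deterministic interval of length $\log t+O(1)$. By stationarity and Lemma \ref{lem:gauss}(ii), the asserted limit relation holds with $Y(2v(s))$ in place of $\bar Z(s)$. The level with which the maximum is compared is asymptotic to $(2\ell(t))^{1/2}$, so the cutoff at $\ell(t)^{1/2}$ has no effect. The relation therefore holds for $\bar Z$ as well.
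\end{proof}

\end{document}
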